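\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=24truemm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fB}{\mathfrak B}
\newcommand{\BM}{\operatorname{BM}}
\newcommand{\swapop}{\operatorname{swap}}
\newcommand{\uri}{\operatorname{uri}}
\newcommand{\Epol}{E_{\mathrm{pol}}}

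\title[Multiple Eisenstein series of arbitrary level]{Lie algebras for multiple Eisenstein series\\ of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 11F11, 17B01}
\keywords{bimoulds, uri bracket, swap invariance, multiple Eisenstein series, Fay identity}

\begin{document}

\begin{abstract}
Bachmann and Kawamura proved that the swap-invariant alternil bimoulds which are even in depth one form a Lie algebra, in level one and over $\QQ$-algebras. We prove this in every level and over every commutative ring, together with the corresponding torsor theorem. We then decide in which levels $N$ the algebra of formal multiple Eisenstein series is the tensor product of the quasimodular forms for $\Gamma(N)$ and the dual enveloping algebra of this Lie algebra. This happens exactly for $N=1,2,3,4,5,7$. It holds for every $N$ once nilpotent elements and cusp forms of weight one are discarded.
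\end{abstract}

\maketitle

\section{Introduction}

Racinet \cite{Rac} attached a double shuffle Lie algebra to every finite abelian group. For a cyclic group of order $N$ it governs the double shuffle relations of multiple zeta values of level $N$. For multiple Eisenstein series, these relations are replaced by the symmetrility and swap invariance of a bimould, and the corresponding theory has been developed in level one and characteristic zero. In this paper we remove both restrictions.

Confirming a conjecture of K\"uhn and Schneps, Bachmann and Kawamura \cite[Theorems A and B]{BKa} showed that the alternil swap-invariant bimoulds which are even in depth one are closed under the uri bracket. They also identified the Lie algebra $\fB$ of finite-depth polynomial elements with Burmester's space $\mathfrak{bm}_0$ \cite{Bu}. Bachmann and Burmester \cite{BB2} then constructed the corresponding group and proved the decomposition
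\begin{equation}\label{eq:level-one}
 \cG^f\cong\widetilde{\cM}\otimes\cU(\fB)^\vee
\end{equation}
of the algebra of formal multiple Eisenstein series \cite{BIM}, where $\widetilde{\cM}$ is the algebra of quasimodular forms of level one. Both papers work over $\QQ$-algebras. Multiple Eisenstein series of higher level are studied in \cite{YZ,Kan}.

We attach to each variable of a bimould a colour in a finite abelian group $G$ (see Section~\ref{sec:bimoulds}). Level $N$ is the case $G=\ZZ/N\ZZ$. Let $\BM(R)$ be the set of symmetril swap-invariant bimoulds over a ring $R$, and let $\BM_0(R)$ be the subset of those which are even in depth one. The product $\diamond$ of \cite{BKa,BB2} and the uri bracket extend to this setting (see Section~\ref{sec:group}).

\begin{thmA}\label{thm:A}
Let $G$ be any finite abelian group and $R$ any commutative ring.
\begin{enumerate}[(i)]
\item The $G$-coloured bimoulds over $R$ which are alternil, swap invariant and even in depth one form a Lie algebra under $\uri$. The finite-depth polynomial ones form a weight-graded Lie subalgebra $\fB_G(R)$.
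\item The set $\BM_0(R)$ is a group under $\diamond$ and acts freely on $\BM(R)$. Two elements $B,B'\in\BM(R)$ lie in the same orbit if and only if $B_1-B_1'$ is even.
\end{enumerate}
\end{thmA}

For $G=0$ and $\QQ\subseteq R$, part (i) is \cite[Theorem A]{BKa}, and the group and its action are those of \cite[Theorem 2.3]{BB2}. Even for $G=0$, the case of positive characteristic does not follow by reduction. For example, the constant bimould in depth two is an element of weight two over $\FF_2$, whereas $\fB$ vanishes in weight two.

For a field $k$, let $\cG$ be the graded $k$-algebra representing $\BM$. This is the algebra of $G$-coloured formal multiple Eisenstein series. Let $\cQ\subseteq\cG$ be generated by the coefficients of $B_1(X,Y)-B_1(-X,-Y)$, where $B$ is the universal bimould.

\begin{thmA}\label{thm:B}
Over any field, $\cG\cong\cQ\otimes\mathcal O(\BM_0)$ as graded $\cQ$-modules. In characteristic zero there is an isomorphism of graded algebras
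\[
 \cG\cong\cQ\otimes\cU(\fB_G(k))^\vee .
\]
\end{thmA}

To extend \eqref{eq:level-one} one has to identify $\cQ$, and here higher levels behave differently. Write $\cG_N$, $\cQ_N$, $\fB_N$ in the case $G=\ZZ/N\ZZ$, $k=\CC$. Let $\cM_N$ be the algebra of modular forms for $\Gamma(N)$, so that $\widetilde{\cM}_N=\cM_N[\mathsf E_2]$ is the algebra of quasimodular forms. Let $\cR_N\subseteq\cM_N$ consist of the Eisenstein series in weight one and of all forms in the other weights.

\begin{thmA}\label{thm:C}
Let $N\geq1$ and let $\mathfrak n$ be the nilradical of $\cQ_N$.
\begin{enumerate}[(i)]
\item We have $\cQ_N/\mathfrak n\cong\cR_N[\mathsf E_2]$, and the homogeneous components of $\mathfrak n$ have bounded dimension. In particular,
\[
 (\cG_N)_{\mathrm{red}}\cong\cR_N[\mathsf E_2]\otimes\cU(\fB_N)^\vee .
\]
\item There is an isomorphism of graded algebras
\[
 \cG_N\cong\widetilde{\cM}_N\otimes\cU(\fB_N)^\vee
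\]
if and only if $N\in\{1,2,3,4,5,7\}$. For every other $N$, the algebra $\cG_N$ has a nonzero nilpotent element of weight one or two.
\end{enumerate}
\end{thmA}

The proof of swap invariance in \cite{BKa} uses dimorphic transport, which involves exponentials. We argue differently. In Sections~\ref{sec:path} and~\ref{sec:group} we place bimoulds in a path algebra, where the swap reverses paths and $\diamond$ comes from a Birkhoff factorization. In Section~\ref{sec:swap} we show that the first obstruction to swap invariance satisfies shuffle relations both in $r$ and in $r+1$ letters, and therefore vanishes. The conjugacy used there is a relative of the special-derivation property of the double shuffle Lie algebra \cite{EF,Sc} and of \'Ecalle's senary relation \cite{Kaw}. The use of antipodes and of shuffles with one letter goes back to proofs of the parity theorem (compare \cite{IKZ}).

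For Theorem~\ref{thm:C}, Section~\ref{sec:fay} shows that the generators of $\cQ_N$ satisfy the Fay identity, and Section~\ref{sec:realization} realizes $\cG_N$ by $q$-series. The solutions of the Fay identity are classified in Section~\ref{sec:solutions}, and Section~\ref{sec:low} treats weights one and two. We do not impose distribution relations. We also do not determine $\mathfrak n$ completely, or $\cQ$ in positive characteristic.

\section{Coloured bimoulds}\label{sec:bimoulds}

Fix $G$ and $R$. A \emph{coloured variable} is a formal variable together with an element of $G$, its colour. A function of $n$ coloured variables is a family, indexed by $G^n$, of power series over $R$ in $n$ variables. Sums and differences of coloured variables are formed in both components. A coloured variable which occurs as a factor or in a denominator stands for its formal part. Put $V(X)=1/X$ if $X$ has colour $0$, and $V(X)=0$ otherwise.

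A \emph{bimould} is a family $A=(A_r)_{r\geq0}$, where $A_r$ is a function of $r$ pairs $w_i=(X_i,Y_i)$ of coloured variables. It is \emph{normalized} if $A_0=1$, and \emph{even in depth one} if $A_1(-X,-Y)=A_1(X,Y)$. A monomial of degree $d$ in depth $r$ has weight $r+d$. The product and the swap are
\begin{gather*}
 (AB)(w_1\cdots w_r)=\sum_{i=0}^rA(w_1\cdots w_i)B(w_{i+1}\cdots w_r),\\
 \swapop(A)_r\binom{X_1,\ldots,X_r}{Y_1,\ldots,Y_r}
 =A_r\binom{Y_1+\cdots+Y_r,\ldots,Y_1+Y_2,Y_1}{X_r,X_{r-1}-X_r,\ldots,X_1-X_2}.
\end{gather*}
For a coloured variable $\lambda$, we obtain $A^\lambda$ from $A$ by replacing every $X_i$ by $X_i-\lambda$.

Bimoulds form the completed free algebra on the monomials of depth one. Let $\Delta$ be the continuous algebra homomorphism given on $F$ of depth one by
\begin{equation}\label{eq:Delta}
 \Delta F=F\otimes1+1\otimes F+V(X-X')\bigl(F(X,Y+Y')-F(X',Y+Y')\bigr),
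\end{equation}
where the primed variables belong to the second tensor factor. The last term is a divided difference, so it has no pole. A normalized bimould is \emph{symmetril} if it is group-like for $\Delta$, and a bimould is \emph{alternil} if it is primitive. For $G=0$ and $\QQ\subseteq R$, the coproduct $\Delta$ is dual to the bi-stuffle product, and these are the notions of \cite[Section 2]{BKa}.

The map $\Delta$ preserves the weight and commutes with $A\mapsto A^\lambda$. It does not decrease the depth, and its depth-preserving part is the shuffle coproduct. The two coproducts agree on bimoulds which do not depend on the $X_i$.

\section{A path algebra}\label{sec:path}

Consider the quiver with vertices $e_a$ and $f_a$ for $a\in G$, a loop at each vertex, and one arrow in each direction between every $e_a$ and every $f_b$. Let $\cP$ be the algebra of all formal $R$-linear combinations of its paths. Put $e=\sum e_a$ and $f=\sum f_a$. Let $X\in e\cP e$ and $Z\in f\cP f$ be the sums of the loops, and let $x\in f\cP e$ and $y\in e\cP f$ be the sums of the other arrows. We read the path
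\[
 f_{b_0}Z^{m_0}\;x\;e_{a_1}X^{n_1}\;y\;f_{b_1}Z^{m_1}\cdots
\]
as the monomial $Z_0^{m_0}X_1^{n_1}Z_1^{m_1}\cdots$ supported on the colours $b_0,a_1,b_1,\ldots$. Elements of $\cP$ are thus functions of alternating lists of coloured variables. A path with $2r$ or $2r+1$ factors $x,y$ has \emph{depth} $r$.

The algebra $\cH=f\cP f$ consists of functions of $(Z_0,X_1,\ldots,X_r,Z_r)$. Putting $Y_i=Z_i-Z_{i-1}$ identifies the bimoulds with the subalgebra of $\cH$ invariant under simultaneous translation of the $Z_i$. A bimould $A$ also defines $x_A\in f\cP e$ and $y_A\in e\cP f$ by
\[
 x_A(Z_0,\ldots,Z_r,X_{r+1})=A^{X_{r+1}}(w_1\cdots w_r),\qquad
 y_A(X_0,Z_0,\ldots,Z_r)=A^{X_0}(w_1\cdots w_r).
\]
These are exactly the elements of $f\cP e$ and $e\cP f$ which are invariant under translation of the $X_i$ and under translation of the $Z_i$.

Let $\sigma$ be the anti-involution which fixes $x,y$ and exchanges $X$ with $Z$ and $e_a$ with $f_a$. It reverses lists of variables, and hence
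\begin{equation}\label{eq:sigma}
 \sigma(x_A)=x_{\swapop(A)}.
\end{equation}
For normalized $A,K$, let $\phi_{A,K}$ be the automorphism of $\cP$ which fixes the vertices and loops and sends $x\mapsto x_A$, $y\mapsto y_K$. It commutes with both translations. It therefore preserves bimoulds, on which it is \'Ecalle's $\operatorname{gaxit}_{A,K}$, and $\phi=\phi_{A,K}$ satisfies
\begin{equation}\label{eq:phi}
 \phi(x_B)=x_{\phi(B)A},\qquad \phi(y_B)=y_{K\phi(B)}.
\end{equation}

Let $\lambda$ have colour $c$, and extend scalars to $R((\lambda))$. Put
\[
 \beta(\lambda)=1+V(\lambda-X_1)=1+xe_c(\lambda-X)^{-1}y,\qquad X'=X-\sum_ae_ayxe_a,
\]
where resolvents are expanded in powers of $\lambda^{-1}$. Multiplying out gives
\begin{equation}\label{eq:resolvent}
 \beta(\lambda)^{-1}xe_c(\lambda-X)^{-1}=xe_c(\lambda-X')^{-1},\qquad
 \beta(\lambda)^{-1}=1-xe_c(\lambda-X')^{-1}y.
\end{equation}
The \emph{polar part} of an element is the sum of its terms with negative powers of $\lambda$. If $U=\sum_{n\geq0}U_n\lambda^n$, $W=\sum_{n\geq0}W_n\lambda^n$ and $T\in\{X,X'\}$, the polar part of $U(\lambda-T)^{-1}W$ is
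\begin{equation}\label{eq:polar}
 \Bigl(\sum_nU_nT^n\Bigr)(\lambda-T)^{-1}\Bigl(\sum_nT^nW_n\Bigr).
\end{equation}

By partial fractions, $\beta(\lambda)$ is symmetril. Its coefficients $xe_cX^ny$ generate $\cH$ freely over the algebra generated by $Z$ and the $f_b$. We extend $\Delta$ to $\cH$ by making every $\beta(\lambda)$ group-like and $Z$ primitive, and by putting $\Delta f_b=\sum_{b'}f_{b'}\otimes f_{b-b'}$. This agrees with \eqref{eq:Delta}, since both coproducts turn multiplication by a function of $Y$ into multiplication by the same function of the sum of all lower variables. For $G=0$ we recover the balanced Hopf algebra of \cite{Bu}, with $b_0=Z$ and $b_k=xX^{k-1}y$.

Define an anti-automorphism $S$ of $\cP$ by
\[
 x\mapsto y,\quad y\mapsto-x,\quad X\mapsto X',\quad Z\mapsto-Z,\quad e_a\mapsto e_a,\quad f_b\mapsto f_{-b}.
\]
By \eqref{eq:resolvent}, its restriction to $\cH$ is the antipode, so it inverts group-like elements. Put
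\[
 S'=\sigma S\sigma,\qquad Z'=\sigma(X')=Z-\sum_bf_bxyf_b .
\]
The last sum is a bimould of depth one which does not depend on $X_1$, so $Z'$ is primitive. Since $S'$ fixes the $f_b$ and sends $Z\mapsto Z'$ and $\beta(\lambda)\mapsto\beta(-\lambda)$, it commutes with $\Delta$ on $\cH$.

\section{The group law}\label{sec:group}

In level one, the following recursion and the case $\lambda=0$ of \eqref{eq:birkhoff} are due to \cite[Section 4]{BKa} and \cite[Lemma 2.4]{BB2}. Keeping the parameter $\lambda$ gives a proof of symmetrility which works over any ring.

\begin{prop}\label{prop:birkhoff}
For each normalized bimould $A$ there is a unique normalized bimould $\widetilde A$ such that $\phi_A:=\phi_{A,\widetilde A}$ satisfies
\begin{equation}\label{eq:birkhoff}
 \phi_A(\beta(\lambda))=A^\lambda\,\beta(\lambda)\,\widetilde A^\lambda
\end{equation}
for every colour of $\lambda$. If $A$ is symmetril, then so is $\widetilde A$, and $\phi_A$ commutes with $\Delta$ on $\cH$.
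\end{prop}

\begin{proof}
Put $F_i(t)=A^t(w_1\cdots w_{i-1})\widetilde A^t(w_{i+1}\cdots w_r)$. In depth $r\geq1$, equation \eqref{eq:birkhoff} reads
\[
 (A\widetilde A)^\lambda(w_1\cdots w_r)=\sum_{i=1}^rV(\lambda-X_i)\bigl(F_i(X_i)-F_i(\lambda)\bigr).
\]
The right side is a sum of divided differences. Both sides are invariant under simultaneous translation of $\lambda$ and the $X_i$, so we may put $\lambda=0$. The equation then determines $\widetilde A_r$ from $A_1,\ldots,A_r$ and the lower components of $\widetilde A$. In particular, $\widetilde A_1=-A_1$.

Let $A$ be symmetril, and write $\bar\beta=\phi_A(\beta(\lambda))$ and $K=\widetilde A^\lambda$. Then $\bar\beta K^{-1}=A^\lambda\beta(\lambda)$ is group-like, so
\[
 (\bar\beta\otimes\bar\beta)^{-1}\Delta\bar\beta=(K\otimes K)^{-1}\Delta K .
\]
The left side is $1$ plus negative powers of $\lambda$, while the right side contains no negative powers. Both are therefore $1$, and $\bar\beta$ and $K$ are group-like. As $\phi_A$ fixes $Z$ and the $f_b$, it commutes with $\Delta$.
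\end{proof}

For normalized $A,B$ put $A\diamond B=\phi_A(B)A$. By \eqref{eq:phi},
\begin{equation}\label{eq:diamond}
 x_{A\diamond B}=\phi_A(x_B),
\end{equation}
and $\phi_A\phi_B=\phi_{A\diamond B,L}$ with $L=\widetilde A\phi_A(\widetilde B)$. This automorphism sends $\beta(\lambda)$ to $(A\diamond B)^\lambda\beta(\lambda)L^\lambda$. Uniqueness gives $\phi_A\phi_B=\phi_{A\diamond B}$, so $\diamond$ is associative. Since $(A\diamond B)_r-A_r-B_r$ involves only lower depths, $\diamond$ is a group law, and $(A\diamond B)_1=A_1+B_1$. The inverse of $A$ is $\phi_A^{-1}(A^{-1})$. By Proposition~\ref{prop:birkhoff}, the symmetril bimoulds form a subgroup.

For bimoulds $A,B$ with $A_0=B_0=0$, define $\uri$ over $R[\eps,\eta]/(\eps^2,\eta^2)$ by
\begin{equation}\label{eq:uri}
 (1+\eta B)\diamond(1+\eps A)-(1+\eps A)\diamond(1+\eta B)=\eps\eta\,\uri(A,B).
\end{equation}
The injective linear map $A\mapsto[\eps]\phi_{1+\eps A}$ turns $\uri$ into minus the commutator of derivations, so $\uri$ is a Lie bracket. It respects the weight. In level one over a $\QQ$-algebra it is the usual uri bracket, by \cite[Section 6]{BKa}.

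\section{Swap invariance}\label{sec:swap}

By \eqref{eq:sigma} and \eqref{eq:diamond}, we have to show that $\phi_A$ commutes with $\sigma$ for $A\in\BM_0(R)$. The difficulty is the $\sigma$-invariance of $\phi_A(y)$.

\begin{lem}\label{lem:conjugacy}
Let $A$ be symmetril. There is $g\in\sum_ae_a\cP e_a$, equal to $e$ in depth zero, such that
\[
 g\,\phi_A(X')=X'g,\qquad g\,\phi_A(y)=S(\phi_A(x)).
\]
\end{lem}

\begin{proof}
We construct $e_cg$ for a fixed $c$. Let $\lambda$ have colour $c$, and write $x,y,X,X'$ for $xe_c$, $e_cy$, $Xe_c$, $X'e_c$. Denote images under $\phi_A$ by a bar, and put $K=\widetilde A^\lambda$. If $A^\lambda=\sum_nA_{(n)}\lambda^n$, then $\bar x=\sum_nA_{(n)}xX^n$. Hence $\bar x=A^\lambda\bigl(x+P\cdot(\lambda-X)\bigr)$ for some $P$ without polar part. Equations \eqref{eq:resolvent} and \eqref{eq:birkhoff} give
\begin{align*}
 \bar x(\lambda-\bar X')^{-1}
 &=\bar\beta^{-1}\bar x(\lambda-X)^{-1}
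 =K^{-1}\beta^{-1}\bigl(x(\lambda-X)^{-1}+P\bigr)\\
 &=K^{-1}x(\lambda-X')^{-1}(e_c-yP)+K^{-1}P .
\end{align*}
Taking polar parts by \eqref{eq:polar}, we obtain
\[
 \bar x(\lambda-\bar X')^{-1}=U(\lambda-X')^{-1}g,
\]
where $U$ comes from $K^{-1}x$ and $g$ from $e_c-yP$. In depth zero, $U=x$ and $g=e_c$. In particular, left multiplication by $U$ is injective on $e_c\cP$. The coefficients of $\lambda^{-1}$ and $\lambda^{-2}$ give $\bar x=Ug$ and $\bar x\bar X'=UX'g$. Therefore $g\bar X'=X'g$.

Since $(A^\lambda)^{-1}=S(A^\lambda)$, the polar part of $\bar\beta^{-1}=K^{-1}\beta^{-1}(A^\lambda)^{-1}$ gives
\[
 \bar x(\lambda-\bar X')^{-1}\bar y=U(\lambda-X')^{-1}\sum_nX'^{\,n}yS(A_{(n)})=U(\lambda-X')^{-1}S(\bar x).
\]
The coefficient of $\lambda^{-1}$ is $Ug\bar y=US(\bar x)$, and we cancel $U$.
\end{proof}

\begin{prop}\label{prop:key}
Let $A$ be symmetril, even in depth one, and swap invariant in depths at most $n$. Then $\phi_A(y)$ is $\sigma$-invariant in depths at most $n$.
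\end{prop}

\begin{proof}
Put $\psi=\sigma\phi_A\sigma$. Then $\psi(x)=x_{\swapop(A)}$, and $\psi(y)=y_L$ for a normalized bimould $L$. We show by induction that $L_r=\widetilde A_r$ for $1\leq r\leq n$. For $r=1$, the hypotheses give
\[
 L_1(X,Y)=-A_1(-Y,-X)=-A_1(X,Y)=\widetilde A_1(X,Y).
\]
Let $r\geq2$, assume the claim in lower depths, and put $D=L_r-\widetilde A_r$. Applying $\sigma$ to Lemma~\ref{lem:conjugacy}, we find $h\in\cH$, equal to $1$ in depth zero, with $\psi(Z')h=hZ'$ and $y_Lh=S'(x_{\swapop(A)})$. Setting $X_0=0$ in the second equation, we have
\begin{equation}\label{eq:h}
 \psi(Z')h=hZ',\qquad Lh=S'(\swapop(A)).
\end{equation}

Put $\Theta=\psi(Z')$. Modulo depths above $r+1$ we have $\Theta\equiv\phi_A(Z')-O$, where $O=\sum_bf_bx\,y_Df_b$. This is the bimould of depth $r+1$ given by
\[
 O(w_0w_1\cdots w_r)=D^{X_0}(w_1\cdots w_r)
\]
if $Y_0+\cdots+Y_r$ has colour $0$, and by zero otherwise. The elements $Z'$ and $\phi_A(Z')$ are primitive. With $\omega=\Delta(h)(h\otimes h)^{-1}$, the first equation in \eqref{eq:h} gives $\Delta(\Theta)\,\omega=\omega\,(\Theta\otimes1+1\otimes\Theta)$. Hence
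\[
 [\Theta\otimes1+1\otimes\Theta,\ \omega]\equiv\overline\Delta_{\mathrm{sh}}(O)
 \qquad\text{modulo depths above }r+1,
\]
where $\overline\Delta_{\mathrm{sh}}$ is the reduced shuffle coproduct. In depth zero, $\omega=1$ and $\Theta=Z$. The commutator with $Z\otimes1+1\otimes Z$ is multiplication by minus the sum of all lower variables, which is injective in positive depth. We conclude successively that $\omega$ vanishes in depths $1,\ldots,r$, and then that $\overline\Delta_{\mathrm{sh}}(O)$ is divisible by the sum of the lower variables. This has two consequences.

First, $h$ is group-like in depths at most $r$. So is $\swapop(A)$, and by \eqref{eq:h} so is $L$. Since $\widetilde A$ is group-like and agrees with $L$ below depth $r$, we get $\overline\Delta_{\mathrm{sh}}(D)=0$.

Second, the sum of $O$ over the shuffles of $w_0$ with $w_1\cdots w_r$ vanishes if $Y_0=-Y_1-\cdots-Y_r$. Sorting by the first letter gives
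\[
 D^{X_0}(w_1\cdots w_r)+\sum_wD^{X_1}(w)=0,
\]
where $w$ runs over the shuffles of $w_0$ with $w_2\cdots w_r$. This word is nonempty because $r\geq2$, so the sum vanishes by the first consequence. The remaining term does not involve $Y_0$. Thus $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $A\in\BM_0(R)$, then $\phi_A$ commutes with $\sigma$ by \eqref{eq:sigma} and Proposition~\ref{prop:key}. Conversely, if $\phi_A$ commutes with $\sigma$, then $A$ is swap invariant, and the depth-one part of $\phi_A(y)$ shows that $A_1$ is even. So $\BM_0(R)$ is the centralizer of $\sigma$ in the group of symmetril bimoulds. It is therefore a subgroup, and by \eqref{eq:diamond} it acts on $\BM(R)$ by left multiplication. The action is free and changes $B_1$ by an even function.

Let $B,B'\in\BM(R)$ with $B_1'-B_1$ even, and let $A$ be the symmetril bimould with $A\diamond B=B'$. Then $A_1$ is even. Suppose that $A$ is swap invariant in depths at most $n$. We have
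\[
 x_A=x_{B'}-\phi_A(x_B-x).
\]
In depth $n+1$, the last term involves $\phi_A(x)$ and $\phi_A(y)$ only in depths at most $n$. It is thus $\sigma$-invariant by Proposition~\ref{prop:key}, and $A$ is swap invariant in depth $n+1$. By induction $A\in\BM_0(R)$, which proves (ii).

Let $A,B$ be as in (i). By (ii), both products in \eqref{eq:uri} lie in $\BM_0(R[\eps,\eta]/(\eps^2,\eta^2))$. They are congruent modulo $\eps\eta$ and reduce to $1$ modulo $(\eps,\eta)$. Their difference is therefore primitive, swap invariant and even in depth one. The statement on $\fB_G(R)$ follows because the conditions and the bracket are homogeneous for the weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We use the standard argument for connected comodule algebras, as in \cite{BB2}. The quotient $H=\cG/\cQ_{>0}\cG$ represents $\BM_0$. By Theorem~\ref{thm:A} it is a connected graded Hopf algebra with a graded coaction $\cG\to H\otimes\cG$. The coaction sends $q\in\cQ$ to $1\otimes q$. Since $A\diamond1=A$, it sends a homogeneous $u$ to $\bar u\otimes1$ plus terms whose first factor has lower weight.

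Choose homogeneous lifts $u_i$ of a homogeneous basis of $H$. They span $\cG$ over $\cQ$ by induction on the weight. Given a nontrivial relation $\sum q_iu_i=0$, apply the coaction and take the highest weight in the first factor. This gives a nontrivial relation $\sum\bar u_i\otimes q_i=0$, which is impossible. So the $u_i$ form a basis.

In characteristic zero, the Milnor--Moore theorem shows that $H\cong\cU(\fB_G(k))^\vee$ is a polynomial algebra. Taking for the $u_i$ the monomials in lifts of its generators gives an isomorphism of algebras.
\end{proof}

\section{The Fay identity}\label{sec:fay}

From now on $G=\ZZ/N\ZZ$ and $k=\CC$. Put $\Epol(u,v)=V(u)+V(v)$. A \emph{solution} over a $\CC$-algebra is a function $E=\Epol-o$, where $o(u,v)$ is an odd symmetric coloured power series, which satisfies
\begin{equation}\label{eq:fay}
\begin{split}
 E(X_1,Y_1)E(X_2,Y_2)={}&E(X_1,Y_1+Y_2)E(X_2-X_1,Y_2)\\
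 &+E(X_2,Y_1+Y_2)E(X_1-X_2,Y_1).
\end{split}
\end{equation}
By partial fractions, $\Epol$ is a solution. Let $\cF$ be the graded algebra representing solutions. In level one, the link between \eqref{eq:fay} and the relations in depth two is known from \cite{BKuM}.

\begin{lem}\label{lem:fay}
Putting $o(u,v)=B_1(u,v)-B_1(-u,-v)$ defines a surjection $\cF\to\cQ_N$ which is bijective in weights at most two. Equation \eqref{eq:fay} imposes no relation in weight one.
\end{lem}

\begin{proof}
Introduce $w_3=(X_3,Y_3)$ with $Y_3=-Y_1-Y_2$, write $X_{ij}=X_i-X_j$, and replace $X_i$ by $X_{i3}$. Let $s$ exchange $w_1$ and $w_2$. Then $t=\swapop\circ s\circ\swapop$ is the substitution $(w_1,w_2,w_3)\mapsto(-w_3,-w_2,-w_1)$. Symmetrility in depth two and its swap read $(1+s)B_2=I$ and $(1+t)B_2=J$, where
\begin{align*}
 I&=B_1(X_{13},Y_1)B_1(X_{23},Y_2)-V(X_{12})\bigl(B_1(X_{13},-Y_3)-B_1(X_{23},-Y_3)\bigr),\\
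 J&=B_1(X_{23},-Y_3)B_1(X_{12},Y_1)-V(Y_2)\bigl(B_1(X_{13},-Y_3)-B_1(X_{13},Y_1)\bigr).
\end{align*}
The element $st$ generates the group of order six consisting of the cyclic permutations and their negatives. If $\Sigma$ is the sum of its elements, then $\Sigma(1+s)=\Sigma(1+t)$, and so $\Sigma(I-J)=0$. Let a prime denote evaluation at $(X_{13},Y_1)$ and a double prime evaluation at $(X_{23},Y_2)$. Summing over the sign and rotating the indices in each term gives
\[
 \Sigma(I-J)=\sum_{\mathrm{cyc}}\bigl(o'o''-\Epol'o''-o'\Epol''\bigr)=\sum_{\mathrm{cyc}}E'E''.
\]
This is the difference of the two sides of \eqref{eq:fay}. It is a power series, so its coefficients have weight at least two.

Conversely, work over $\cF/\cF_{>2}$ and put $B_1=o/2$. In a representation $W$ of the finite group $\langle s,t\rangle$, the map $(1+s,1+t):W\to W^s\oplus W^t$ has cokernel dual to $(W^*)^s\cap(W^*)^t$. Hence $\Sigma(I-J)=0$ is the only condition for solving the two equations for the constant terms of $B_2$. The solution set is affine and stable under swap, so it contains a swap-invariant element. With all coefficients of higher weight equal to zero, we obtain an element of $\BM(\cF/\cF_{>2})$. This proves injectivity in weights at most two.
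\end{proof}

We indicate colours by subscripts. For $t$ of colour $0$, write
\[
 E(t,v)=\frac1t+\zeta(v)+\eta(v)t+\cdots,\qquad
 \zeta_0(t)=\frac1t+g_1t-\frac{g_2}{60}t^3-\frac{g_3}{140}t^5+\cdots,
\]
and put $\wp=g_1-\zeta'$. The function $\zeta$ is odd with polar part $V$.

\begin{lem}
Every solution satisfies
\begin{gather}
 E(u,v)E(u,w)=(\zeta(v)+\zeta(w)-\partial_u)E(u,v+w),\label{eq:a}\\
 (\partial_u-\partial_v)E(u,v)=(\zeta(v)-\zeta(u))E(u,v),\label{eq:b}\\
 E(u,v)E(u,-v)=\wp(u)-\wp(v),\label{eq:c}\\
 (\zeta(v)+\zeta(w)-\zeta(v+w))^2=\wp(v)+\wp(w)+\wp(v+w),\label{eq:d}\\
 \wp''=6\wp^2-g_2/2,\qquad \wp'^{\,2}=4\wp^3-g_2\wp-g_3.\label{eq:e}
\end{gather}
\end{lem}

\begin{proof}
Letting $X_2\to X_1$ in \eqref{eq:fay} gives \eqref{eq:a}. Its constant terms at $w=0$ and at $w=-v$ are \eqref{eq:b} and \eqref{eq:c}. The constant term of \eqref{eq:b} at $u=0$ is $2\eta=\zeta^2-\wp$. With this, the constant term of \eqref{eq:a} at $u=0$ is \eqref{eq:d}. The coefficients of $v^2$ and $v^4$ in \eqref{eq:d}, for $v$ of colour $0$, give \eqref{eq:e}.
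\end{proof}

Solutions are preserved by the \emph{rescalings} $E\mapsto\mu E(\mu u,\mu v)$, which leave the colours unchanged, and by the \emph{twists} $E_{a,b}\mapsto\exp(suv)\,\omega^{ab}E_{a,b}$ with $\omega^N=1$. A twist adds $sv$ to $\zeta(v)$ and $s$ to $g_1$. Hence $\cF=\cF^0[g_1]$ is a polynomial ring over the subalgebra $\cF^0$ generated by the coefficients of $\exp(-g_1uv)E$.

\begin{lem}\label{lem:generators}
The algebra $\cF^0$ is generated by $g_2,g_3$ if $N=1$, by two elements of weight two if $N=2$, and by its elements of weight one if $N\geq3$.
\end{lem}

\begin{proof}
By the graded Nakayama lemma it suffices to examine solutions $\Epol+\eps\dot E$ with $\eps^2=0$ and $\dot g_1=0$. Equation \eqref{eq:e} determines $\zeta_0$ from $g_1,g_2,g_3$. Equation \eqref{eq:b} is a recursion for the coefficients of $E_{0,b}$ in $u$, so $E_{0,b}$ is determined by $\zeta$. This settles $N=1$.

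Let $N\geq2$. For $a,b\neq0$, the components $E_{a,b}$ and $\zeta_a$ are multiples of $\eps$. By \eqref{eq:c}, all $\dot\wp_a$ with $a\neq0$ equal one constant $\kappa$, and \eqref{eq:e} gives $\dot g_2=\dot g_3=0$. If $N\geq3$, every $b\neq0$ is a sum of two nonzero colours. Then \eqref{eq:d} gives $\kappa=0$, and \eqref{eq:a} gives $\partial_u\dot E_{a,b}=0$. By symmetry $\dot E_{a,b}$ is constant, and only parameters of weight one remain.

If $N=2$, then $\dot\zeta_1(t)=-\kappa t$ by oddness, and $\dot E_{1,1}=F(u+v)$ by \eqref{eq:b}. Equation \eqref{eq:a} with $w$ of colour $0$ gives $F(t)=F(t+w)-wF'(t+w)$. So $F$ is linear and odd, and two parameters of weight two remain.
\end{proof}

\section{A realization in level $N$}\label{sec:realization}

Put $\ee(z)=\exp(2\pi iz)$ and $q=\ee(\tau)$ for $\operatorname{Im}\tau>0$. For $u$ of colour $a$ write $\hat u=u+a/N$, which is defined modulo $\ZZ$. With the odd Jacobi theta function $\theta$, the Kronecker function is
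\begin{equation}\label{eq:kronecker}
 F_\tau(u,v)=\frac{\theta'(0)\theta(u+v)}{\theta(u)\theta(v)}
 =\pi\cot\pi u+\pi\cot\pi v-2\pi i\sum_{mn>0}\operatorname{sgn}(n)q^{mn}\ee(nu+mv).
\end{equation}
Put $E^\tau(u,v)=F_\tau(\hat u,\hat v)$. The following construction extends those of \cite{BB1,BKM} to level $N$.

\begin{prop}\label{prop:realization}
For every $\tau$ there is an element of $\BM(\CC)$ whose associated solution is $E^\tau$.
\end{prop}

\begin{proof}
Let $\nu=xy$, the constant bimould of depth one. It is primitive. For $n\in\ZZ$, let $\beta_n(s)$ be $\beta(\lambda)$ for the colour $-n$ and the value $\lambda=s+n/N$. Define
\begin{gather*}
 A=\lim_{M\to\infty}M^{-\nu}\beta_M(0)\cdots\beta_1(0),\qquad K=S'(A)\exp(\pi i\nu),\\
 \Psi(s)=\lim_{M\to\infty}M^{-\nu}\beta_M(s)\cdots\beta_{-M}(s)M^\nu\exp(\pi i\nu).
\end{gather*}
Coefficientwise, $\Pi_j=\beta_{jN+N}(s)\cdots\beta_{jN+1}(s)$ equals $1+\nu/(s+j)+O(|s+j|^{-2})$. Hence
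\[
 (s+j+1)^{-\nu}\,\Pi_j\,(s+j)^\nu=1+O(|s+j|^{-3/2}).
\]
Multiplying these estimates shows that the limits exist. It also shows that $\Psi(s)$ tends to $1$ as $\operatorname{Im}s\to+\infty$ and to $\exp(2\pi i\nu)$ as $\operatorname{Im}s\to-\infty$. The bimoulds $A$ and $\Psi(s)$ are symmetril.

The coefficients of $\Psi$ are $1$-periodic meromorphic functions with poles in $N^{-1}\ZZ$. Since $S'(A)=\lim\beta_{-1}(0)\cdots\beta_{-M}(0)M^\nu$, we have $\Psi(\hat\lambda)=A^\lambda\beta(\lambda)K^\lambda$. By \eqref{eq:polar} its polar part is $x_Ae_c(\lambda-X)^{-1}y_K$, where $c$ is the colour of $\lambda$. Liouville's theorem gives the following form of Bouillot's reduction of multitangent functions \cite{Bo}:
\begin{equation}\label{eq:multitangent}
 \Psi(s)=\phi_{A,K}\bigl(1+L(s-\hat X_1)\bigr),\qquad L(z)=\pi\cot\pi z+\pi i .
\end{equation}

Let $C$ be the product of the bimoulds $1+\ee(-m\hat Y_1)L(m\tau-\hat X_1)$ over $m\geq1$, with larger $m$ on the left. Then
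\[
 C_r=(-2\pi i)^r\sum_{\substack{m_1>\cdots>m_r>0\\n_1,\ldots,n_r>0}}\ \prod_{j=1}^rq^{m_jn_j}\ee(-n_j\hat X_j-m_j\hat Y_j),
\]
which is swap invariant by conjugation of partitions. Multiplication by $\ee(-m(\hat Y_1+\cdots+\hat Y_r))$ commutes with $\Delta$ and $\phi_{A,K}$. By \eqref{eq:multitangent}, the bimould $\phi_{A,K}(C)$ is therefore symmetril.

The coefficients of $A$ are harmonic regularizations of the sums $\sum\prod_j(N/n_j)^{k_j}$ over $n_1>\cdots>n_r>0$ with $n_j\equiv-a_j\bmod N$. We use the regularized double shuffle relations at $N$th roots of unity \cite{Rac}, after a Fourier transform in each colour (see also \cite{FY}). They state that $A=\gamma(\nu)A^{\mathrm{sh}}$, where $\gamma$ is a power series with constant term $1$ and $A^{\mathrm{sh}}$ is the shuffle-regularized series, and that $P=\swapop(A^{\mathrm{sh}})$ is group-like for the shuffle coproduct. As $P$ does not depend on the $X_i$, it is symmetril and $\widetilde P=P^{-1}$.

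The element $P^*=\sigma(P)$ is a series in $X$, $yx$ and the $e_a$, and $S'(P^*)=(P^*)^{-1}$. Thus
\[
 x_A=x\gamma(yx)P^*,\qquad y_K=S'(x_A)\exp(\pi i\nu)=(P^*)^{-1}\gamma_1(yx)y,
\]
where $\gamma_1(t)=\gamma(-t)\exp(\pi it)$. The automorphism $\phi_P$ sends $x\mapsto Px$ and $y\mapsto yP^{-1}$, so it fixes $yx$ and $P^*$. Hence $\phi_P\phi_{A,K}$ sends
\[
 x\mapsto Px\gamma(yx)P^*,\qquad y\mapsto(P^*)^{-1}\gamma_1(yx)yP^{-1}.
\]
Both images are $\sigma$-invariant. The symmetril bimould $B=P\diamond(\phi_{A,K}(C)A)$ satisfies $x_B=\phi_P\phi_{A,K}(x_C)$, so it is swap invariant.

Finally, $B_1=A_1(X)+A_1(Y)+C_1$ up to a constant independent of the colours. Since $V(X)-A_1(X)+A_1(-X)=\pi\cot\pi\hat X$, comparison with \eqref{eq:kronecker} gives the solution $E^\tau$.
\end{proof}

For $\gamma\in\mathrm{SL}_2(\ZZ)$ with bottom row $(c,d)$ put $J=c\tau+d$. The function $F_\tau$ is symmetric and $1$-periodic, and by \cite{Za}
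\[
 F_\tau(u+\tau,v)=\ee(-v)F_\tau(u,v),\qquad F_{\gamma\tau}(u/J,v/J)=J\,\ee(cuv/J)F_\tau(u,v).
\]
For $\gamma\in\Gamma_1(N)$ with $c=jN$ these laws give
\begin{equation}\label{eq:modular}
 J^{-1}E^{\gamma\tau}_{a,b}(u/J,v/J)=\ee(cuv/J)\,\ee(-jab/N)\,E^\tau_{a,b}(u,v).
\end{equation}
The factor $\ee(cuv/J)$ disappears when both sides are twisted to $g_1=0$. The elements of $\cF^0$, evaluated at $E^\tau$, have Fourier coefficients of polynomial growth. They are therefore modular forms for $\Gamma_1(N)\cap\Gamma_0(N^2)$. This group is conjugate to $\Gamma(N)$ by $\tau\mapsto N\tau$, and we identify its modular and quasimodular forms with $\cM_N$ and $\widetilde{\cM}_N$. Since $g_1(E^\tau)=-\pi^2\mathsf E_2/3$, we obtain a graded homomorphism
\[
 \rho:\cF=\cF^0[g_1]\longrightarrow\cM_N[\mathsf E_2].
\]
It factors through $\cQ_N$ by Proposition~\ref{prop:realization}.

By \eqref{eq:kronecker}, the Fourier transforms in $b$ of the coefficients of $u^{k-1}v^0$ in $E^\tau_{a,b}$ are, up to nonzero factors, Hecke's Eisenstein series of weight $k$ for $\Gamma(N)$ \cite[Chapter 4]{DS}. In weight two we mean their holomorphic parts. It suffices here to compare nonconstant Fourier coefficients, which determine a quasimodular form of positive weight.

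\begin{lem}\label{lem:image}
We have $\rho(\cF^0)=\cR_N$. For $N\leq3$, the map $\rho$ is bijective.
\end{lem}

\begin{proof}
For $N\geq3$, the algebra generated by the Eisenstein series of weight one for $\Gamma(N)$ contains all modular forms of weight at least two, by Khuri-Makdisi \cite[Theorem 5.1]{KM}. Now apply Lemma~\ref{lem:generators}. For $N=1,2,3$, the algebra $\cF^0$ has two generators, of weights $(4,6)$, $(2,2)$ and $(1,1)$ respectively. Its image contains the algebraically independent forms $g_2,g_3$, so it is a polynomial ring and injects into $\cM_N$. The latter is a polynomial ring on generators of the same weights.
\end{proof}

\section{Solutions of the Fay identity}\label{sec:solutions}

In level one the solutions of \eqref{eq:fay} were classified by Polishchuk \cite{Po} and Matthes \cite{Mat}. Related equations for modular curves of prime level were obtained by Borisov, Gunnells and Popescu \cite{BGP} and by Pa\c{s}ol \cite{Pa}.

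\begin{prop}\label{prop:radical}
The kernel of $\rho$ is the nilradical of $\cF$.
\end{prop}

\begin{proof}
Let $\cK$ be the zero set of $\ker\rho$. By the Nullstellensatz, we must show that every complex solution $E$ lies in $\cK$. The ideal $\ker\rho$ is homogeneous and is generated inside $\cF^0$, because $\mathsf E_2$ is transcendental over $\cM_N$. Together with \eqref{eq:modular}, this shows that $\cK$ is stable under rescalings and twists. It contains $\Epol$ and all $E^\tau$.

\emph{Step 1: the function $\wp$.}
By \eqref{eq:e}, $\wp_0$ is the Weierstrass function $\wp_\Lambda$ of a discrete subgroup $\Lambda\subset\CC$ of rank $2$, $1$ or $0$. For each $a$, either $\wp_a(t)=\wp_\Lambda(t+\iota(a))$ with $\iota(a)\in\CC/\Lambda$, or the cubic in \eqref{eq:e} is singular and $\wp_a$ is the abscissa $\kappa$ of its singular point. Let $H$ be the set of colours of the first kind. All $\zeta_a$ are meromorphic on $\CC$. For $a\in H$ and $z\equiv-\iota(a)$, the residue of \eqref{eq:d} at $v=z$ gives
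\begin{equation}\label{eq:f}
 \zeta_{a+b}(w+z)=\zeta_b(w)+(\text{constant term of $\zeta_a$ at $z$})\qquad(b\in G).
\end{equation}
Thus $H$ is a subgroup and $\iota$ is a homomorphism. It is injective, since only $\zeta_0$ has a pole at $0$.

\emph{Step 2: $\zeta$ determines $E$ up to a twist.}
For fixed $a$, the set of $b$ with $E_{a,b}\neq0$ is closed under addition by \eqref{eq:a}, so it is a subgroup. By \eqref{eq:c} it is $G$ if $a\in H$, and $H$ otherwise. Let $\chi_{a,b}$ be the quotient of corresponding nonzero components of two solutions with the same $\zeta$. By \eqref{eq:b} it is killed by $\partial_u-\partial_v$. By \eqref{eq:c} we have $\chi_{a,b}(u,v)\chi_{a,-b}(u,-v)=1$, so it is also killed by $\partial_u+\partial_v$ and is constant. By \eqref{eq:a} and symmetry, $\chi$ is a bicharacter of $H\times G$. As $G$ is cyclic, $\chi_{a,b}=\omega^{ab}$ for an $N$th root of unity $\omega$.

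It now suffices to find a point of $\cK$ with the same $\zeta$ as $E$. We repeatedly use that an additive map from a finite group to $\CC$ is zero.

\emph{Step 3: ranks two and zero.}
In rank two we have $H=G$. After rescaling and twisting, $\Lambda=\ZZ+\ZZ\tau$, $\iota(a)=a/N$ and $g_1=g_1(E^\tau)$. The functions $\zeta_a$ of $E$ and $E^\tau$ then differ by constants. These are additive by \eqref{eq:f}, hence zero. In rank zero we have $H=0$ and $\kappa=0$, and we twist to $g_1=0$. Then $\zeta-V$ is constant on each colour and additive by \eqref{eq:d} and oddness. So $\zeta=V$, as for $\Epol$.

\emph{Step 4: rank one.}
We arrange that $\Lambda=\ZZ$ and $g_1=\kappa=-\pi^2/3$. By \eqref{eq:f},
\begin{equation}\label{eq:nodal}
 \zeta_a(t)=\pi\cot\pi(t+\iota(a))\quad(a\in H),\qquad \zeta_a(t)=2\pi iz_a\quad(a\notin H),
\end{equation}
where $z_a$ is odd in $a$ and depends only on $a+H$. By \eqref{eq:d}, $z_a+z_b-z_{a+b}=\pm\frac12$ if $a,b,a+b\notin H$. Put $\vartheta(a)=z_a+\frac12$ for $a\notin H$ and $\vartheta(a)=0$ for $a\in H$. Then $\vartheta$ is additive modulo $\ZZ$, so it is rational. If $z_a\geq\frac12$ and $a$ has order $m$ modulo $H$, then $z_a\leq z_{2a}\leq\cdots\leq z_{(m-1)a}=-z_a$, which is impossible. Hence $0<\vartheta(a)<1$ for $a\notin H$.

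Extend $\iota$ to a homomorphism $G\to\QQ/\ZZ$. Then $\iota+\vartheta\tau$ embeds $G$ in $\CC/(\ZZ+\ZZ\tau)$. A rescaled and twisted Kronecker solution has this lattice and this embedding and satisfies $\zeta_0=\theta'/\theta$. As in Step 3, equation \eqref{eq:f} identifies its functions $\zeta_a$ as
\[
 \frac{\theta'}{\theta}\bigl(t+\iota(a)+\vartheta(a)\tau\bigr)+2\pi i\vartheta(a).
\]
These tend to \eqref{eq:nodal} as $\tau\to i\infty$, and $g_1,g_2,g_3$ stay bounded. Since $\widetilde{\cM}_N$ is integral over $\CC[g_1,g_2,g_3]$, every coefficient of these points of $\cK$ stays bounded. A subsequence converges to the required point of $\cK$.
\end{proof}

\begin{prop}\label{prop:smooth}
The nilradical of $\cF^0$ is finite dimensional.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:radical}, $\operatorname{Spec}\cF$ is irreducible of dimension three. We show that its tangent space has dimension at most three at every solution $E$ with $\Lambda\neq0$. Then $\operatorname{Spec}\cF^0$ is regular away from $\Epol$, and the claim follows because $\cF^0$ is finitely generated.

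Let $E+\eps\dot E$ be a solution. Suppose first that $\dot g_1=\dot g_2=\dot g_3=0$ and that $\dot E_{a,b}=0$ for all $a,b\notin H$. For $a\in H$, equation \eqref{eq:e} only allows a shift of $\iota(a)$. This shift is additive by \eqref{eq:f}, hence zero. For $a\notin H$, the function $\dot\wp_a$ is constant by \eqref{eq:c} and zero by \eqref{eq:e}, as $\kappa\neq0$. So the $\dot\zeta_a$ are constants. The left side of \eqref{eq:d} is nonzero for all colours, so these constants are additive and vanish. As in Step 2, $\dot E/E$ is then a constant biadditive function on $H\times G$, and $\dot E=0$.

This settles the case $H=G$. Otherwise we normalize as in Step 4. Linearizing \eqref{eq:e} at the singular point gives $\kappa\dot g_2+\dot g_3=0$. It remains to show that the family $(\dot E_{a,b})_{a,b\notin H}$ lies in a space of dimension one.

For $a\notin H$ and $h\in H$, put $w_h=\pi(w+\iota(h))$. The argument of Step 2 shows that $E_{a,h}(u,w)=k_{a,h}\,\ee(z_aw)/\sin w_h$ with a constant $k_{a,h}\neq0$. For $a,b\notin H$, equation \eqref{eq:b} gives $\dot E_{a,b}=\ee(z_bu+z_av)F_{a,b}(u+v)$, and \eqref{eq:a} becomes
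\[
 k_{a,h}F_{a,b}(t)=\pi\cos(w_h)F_{a,b+h}(t+w)-\sin(w_h)F'_{a,b+h}(t+w).
\]
Differentiating in $w$ yields $F''=-\pi^2F$. By oddness,
\[
 F_{a,b}(t)=\gamma_{a,b}\exp(\pi it)-\gamma_{-a,-b}\exp(-\pi it).
\]
Here $\gamma_{a,b}=\gamma_{b,a}$, and the preceding equation makes $\gamma_{a,b}$ a fixed multiple of $\gamma_{a,b+h}$. If $\vartheta(b)\neq1/[G:H]$, write $b=b'+b''$ with $b',b''\notin H$ and $\vartheta(b')+\vartheta(b'')=\vartheta(b)$. Then \eqref{eq:a} gives $F'_{a,b}=-\pi iF_{a,b}$, so $\gamma_{a,b}=0$. Thus $\gamma$ is supported on one pair of cosets of $H$ and is determined by one of its values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
The map $\rho$ factors through the surjection $\cF\to\cQ_N$. By Proposition~\ref{prop:radical} and Lemma~\ref{lem:image}, $\mathfrak n$ is the image of $\ker\rho$ and $\cQ_N/\mathfrak n\cong\cR_N[\mathsf E_2]$. By Proposition~\ref{prop:smooth}, $\mathfrak n$ is a finitely generated $\CC[g_1]$-module, so its components have bounded dimension. The last assertion follows from Theorem~\ref{thm:B}, since $\cU(\fB_N)^\vee$ is a polynomial algebra.
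\end{proof}

\section{Weights one and two}\label{sec:low}

\begin{lem}\label{lem:one}
For $N\geq3$, the map $\rho$ is injective in weight one if and only if $N$ is prime or $N=4$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:fay}, $\cF_1$ is dual to the space of odd symmetric functions on $G^2$. Exchanging the two coordinates has trace zero on odd functions. So $4\dim\cF_1$ is the number of elements of $G^2$ of order greater than two. The dimension of the Eisenstein space $\rho(\cF_1)$ is half the number of cusps, which is a quarter of the number of elements of order $N$.
\end{proof}

The pairing of even and odd modular symbols in the next proof is the one familiar from \cite{Za}.

\begin{lem}\label{lem:two}
For a prime $N=p\geq5$, the map $\rho$ is injective in weight two if and only if $p\leq7$.
\end{lem}

\begin{proof}
The linear part of $E_{a,b}$ is $\ell(a,b)u+\ell(b,a)v$ with $\ell$ even. Let $\mathcal L\subseteq\cF_2$ be the span of these $(p^2+1)/2$ elements $\ell(a,b)$. The function $\sum_bE_{0,b}=p/u+1/v+\cdots$ satisfies \eqref{eq:fay} without colours, and the terms of degree zero give
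\[
 p\sum_b\ell(0,b)=\sum_b\ell(b,0).
\]
Hence $\dim\mathcal L$ is at most $(p^2-1)/2$, the number of cusps. So $\rho$ maps $\mathcal L$ isomorphically onto the quasimodular Eisenstein series of weight two. By Lemma~\ref{lem:image} it induces a surjection from $\cF_2/\mathcal L$ onto the cusp forms, and we must decide when this is injective.

Write $o(a,b)$ for the constant term of $o_{a,b}$. A linear form on $\cF_2/\mathcal L$ is given by its values $F(M)$ on $o(m_{11},m_{22})\,o(m_{12},-m_{21})$, where $M=(m_{ij})$ runs over the $2\times2$ matrices over $\FF_p$. Let $C_1,C_2$ be the columns of $M$ and put $\delta=\operatorname{diag}(1,-1)$. Commutativity, oddness, symmetry and \eqref{eq:fay} together amount to
\begin{gather}
 F(C_2,-C_1)=-F(C_1,C_2),\qquad F(C_1,C_2)=F(C_1,C_2-C_1)+F(C_1-C_2,C_2),\label{eq:manin}\\
 F(M^{\mathsf T})=F(\delta M\delta)=-F(M).\label{eq:signs}
\end{gather}
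Equations \eqref{eq:manin} are Manin's relations \cite{Man}. In a representation $\Pi$ of $\mathrm{GL}_2(\FF_p)$ they define the space $W(\Pi)$ of modular symbols. With $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, it lies in the exact sequence
\[
 0\to\Pi^{\langle\pm T\rangle}/\Pi^{\mathrm{SL}_2}\to W(\Pi)\to H^1_{\mathrm{par}}(\mathrm{SL}_2(\ZZ),\Pi)\to0.
\]
Let $w^\pm(\Pi)$ be the dimensions of the eigenspaces of $\delta$ on $W(\Pi)$.

For a character $\chi$ of $\FF_p^\times$, let $I_\chi$ be the space of $\chi$-homogeneous functions on $\FF_p^2\setminus\{0\}$. Under $F\mapsto F(g^{\mathsf T}Mg')$, the functions on invertible matrices form $\bigoplus\Pi\boxtimes\Pi$, with $\Pi$ irreducible, and those on matrices of rank one form $\bigoplus I_\chi\boxtimes I_\chi$. By \eqref{eq:signs}, $F(0)=0$, the function $F$ satisfies Manin's relations on both sides, and it lies in the sum of the $(+,-)$- and $(-,+)$-eigenspaces. Transposition exchanges these two spaces. Therefore
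\begin{equation}\label{eq:count}
 \dim\cF_2/\mathcal L=\sum_\Pi w^+(\Pi)w^-(\Pi)+\sum_\chi w^+(I_\chi)w^-(I_\chi).
\end{equation}

For odd $\chi$ we have $W(I_\chi)=0$. For even $\chi$ put $s_\chi=\dim S_2(\Gamma_0(p),\chi)$. The first term of the exact sequence for $I_\chi$ has dimension one or two. The matrix $\delta$ acts trivially on it, since $\delta$ preserves every orbit of $\langle\pm T\rangle$ on $\FF_p^2$. By the Eichler--Shimura isomorphism, $w^-(I_\chi)=s_\chi$ and $w^+(I_\chi)>s_\chi$.

Let $p\geq11$. The twist by $\omega^{ab}$ multiplies $F$ by $\omega^{\det M}$, so the second sum in \eqref{eq:count} is the dimension of the twist-invariant part of $\cF_2/\mathcal L$. By \eqref{eq:modular}, this part maps to $S_2(\Gamma_1(p))$, of dimension $\sum s_\chi=(p-5)(p-7)/24>0$. The second sum is larger than this, so $\rho$ is not injective.

Let $p\leq7$. Then all $s_\chi$ vanish. Every non-cuspidal $\Pi$ is a summand of some $I_\chi$ twisted by a character of the determinant, so only cuspidal $\Pi$ contribute to \eqref{eq:count}. These have no $T$-fixed vectors, and $W(\Pi)=(\Pi\otimes H^1(X(p),\CC))^{\mathrm{SL}_2(\FF_p)}$. This is zero for $p=5$. For $p=7$, the cohomology of the Klein quartic $X(7)$ is the sum of the two irreducible representations of dimension three. Exactly three $\Pi$ contain one of them, and each restricts to their sum. For these $\dim W(\Pi)=2$, so $w^+(\Pi)w^-(\Pi)\leq1$. In both cases \eqref{eq:count} is at most the genus of $X(p)$, and the surjection is bijective.
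\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
If $N\notin\{1,2,3,4,5,7\}$, then $\ker\rho$ has a nonzero element of weight one or two, by Lemmas~\ref{lem:one} and~\ref{lem:two}. It remains nonzero in $\cG_N$ by Lemma~\ref{lem:fay} and is nilpotent by Proposition~\ref{prop:radical}. So $\cG_N$ is not isomorphic to the domain $\widetilde{\cM}_N\otimes\cU(\fB_N)^\vee$.

In the remaining levels it suffices, by Theorem~\ref{thm:B}, to show that $\rho$ is bijective. For $N\leq3$ this is Lemma~\ref{lem:image}. For $N=4,5,7$, the algebra $\cM_N$ is the section ring of a line bundle of degree $2,5,14$ on a curve of genus $0,0,3$. The section ring of a line bundle of degree at least $2g+2$ on a curve of genus $g$ is generated in degree one with quadratic relations \cite{SD}. Since $\cF^0$ is generated in weight one, we only need bijectivity in weight one and injectivity in weight two.

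By Riemann--Roch, $\cM_N$ has dimension $3,6,12$ in weight one. This equals $\dim\cF_1$, so Lemma~\ref{lem:one} gives bijectivity. In weight two, Lemma~\ref{lem:two} covers $N=5,7$. For $N=4$ the algebra $\cM_4$ has a single quadratic relation, so it suffices to find one in $\cF^0$. Evaluate \eqref{eq:a} at the origin for the colours $(1,1,1)$ and $(1,3,3)$ and subtract. Since $E_{1,3}(0,0)=0$ by symmetry and oddness, we get
\[
 E_{1,1}(0,0)^2=4\,\zeta_1(0)\,E_{1,2}(0,0).
\]
The three elements occurring here form a basis of $\cF_1$, so this is the required relation.
\end{proof}

\end{document}
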